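\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\prox}{prox}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\begin{document}

\title{Uniform Convergence of Subgradients at Critical Points\\ in Nonconvex Optimization and Learning}
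\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how critical points of an empirical risk generalize when the loss is neither smooth nor convex. Subdifferentials are known to violate the uniform law of large numbers. We show that after a small random linear tilt, the law holds simultaneously at all critical points, provided that the loss is a difference of Lipschitz convex functions. With $m$ samples in dimension $d$, the rate is $\sqrt{d/m}$ up to a logarithmic factor. In particular, every local minimizer of the tilted empirical risk is itself nearly stationary for the population risk. When stationarity is measured by the slope, no learning rule improves this rate by more than the logarithm, and no rate at all is possible for losses that are merely Lipschitz. We also obtain dimension-independent rates for generalized linear models.
\end{abstract}

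\section{Introduction.}
A learning problem asks for a decision $x\in\R^d$ that performs well on a distribution $P$ seen only through samples. Given a loss $f(x,z)$ and a convex regularizer $r$, which may encode constraints, performance is measured by the \emph{population risk}
\begin{equation}\label{eq:pop}
\varphi(x)=f(x)+r(x)\qquad\text{where}\qquad f(x)=\EE_{z\sim P}[f(x,z)].
\end{equation}
The learner holds an i.i.d.\ sample $S=(z_1,\ldots,z_m)$ and works instead with the \emph{empirical risk}
\begin{equation}\label{eq:emp}
\varphi_S(x)=f_S(x)+r(x)\qquad\text{where}\qquad f_S(x)=\frac1m\sum_{i=1}^m f(x,z_i).
\end{equation}
On nonconvex problems, numerical methods converge to critical points of $\varphi_S$, and one has little control over which. The basic statistical question is therefore whether \emph{every} critical point of the empirical risk is nearly critical for the population risk.

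For smooth losses the answer is yes, because gradients converge uniformly \cite{MBM,FSS}. For nonsmooth losses, Davis and Drusvyatskiy \cite{DD} singled out $\dist(0,\partial\varphi(x))$ as the natural measure of stationarity, and its discontinuity as the obstacle to controlling it. They turned to a surrogate. For weakly convex losses, they proved that the gradients of the Moreau envelopes of $\varphi$ and $\varphi_S$ are uniformly within $\widetilde O(\sqrt{d/m})$ of each other. An empirical critical point is then \emph{close to} a nearly stationary point of $\varphi$, although it need not be one.

The obstacle has since been shown to be real. Answering a question of Shapiro and Xu \cite{SX}, Tian and Royset \cite{TR1} proved that subdifferentials can fail to converge uniformly even for convex losses on the plane. For differences of convex functions, they showed that a limit of empirical local minimizers may not be stationary at all. In the positive direction, Areces, Duchi, and Sommers \cite{ADS1,ADS2} showed that for \emph{convex} problems one can still find a point with a small population subgradient. Their second paper attains the rate $\sqrt{d/m}$ by adding a random linear function, or \emph{tilt}, to a regularized empirical risk.

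We show that a tiny random tilt controls all critical points at once, with neither convexity nor weak convexity. Suppose that each loss $f(\cdot,z)$ is $\sigma$-Lipschitz and is a difference of two $\mu$-Lipschitz convex functions, where $\mu\ge\sigma$. On bounded sets this covers weakly convex losses, as well as irregular losses such as those of ReLU networks. Draw $v$ uniformly from the ball of radius $\delta\le\sigma$. Our main result (Theorem~\ref{thm:main}) states that with probability $1-\gamma$, every critical point $x$ of $\varphi_S-\la v,\cdot\ra$ or of $\varphi-\la v,\cdot\ra$ satisfies
\begin{equation}\label{eq:intro1}
\dist_H\Big(\frac1m\sum_{i=1}^m\partial_Cf(x,z_i),\ \EE\,\partial_Cf(x,z)\Big)\le\eps,
\qquad \eps=O\left(\sqrt{\frac{\sigma^2d}{m}\log\frac{2m\mu}{\gamma\delta}}\right).
\end{equation}
Here $\partial_C$ is the Clarke subdifferential and $\dist_H$ is the Hausdorff distance. At the same points,
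\begin{equation}\label{eq:intro2}
\big|(f_S-f)(y)-(f_S-f)(x)\big|\le\eps\|y-x\|\qquad\text{for all }y.
\end{equation}
The estimate \eqref{eq:intro1} is the uniform law sought in \cite{SX}, restricted to critical points. The estimate \eqref{eq:intro2} shows that at every local minimizer of the tilted empirical risk, the population risk decreases at rate at most $\eps+\delta$ in any direction. Both $\mu$ and $1/\delta$ appear only in the logarithm. The convex decomposition may therefore be very wasteful, and the tilt may be far below the statistical error. The full theorem needs only a second moment of the Lipschitz constant. It implies a Moreau envelope bound with the rate of \cite{DD} (Corollary~\ref{cor:weak}), and it shows that the inconsistency found in \cite{TR1} disappears for almost every fixed tilt (Corollary~\ref{cor:generic}).

Three lower bounds complement the theorem. First, no learning rule can guarantee a rate of steepest descent, or \emph{slope}, of smaller order than $\sigma\sqrt{d/m}$. This determines the minimax rate for this class of losses up to a logarithmic factor. Second, the logarithm in \eqref{eq:intro1} is necessary in any guarantee that covers all local minimizers. Third, if the losses are only Lipschitz, then no rule can guarantee a small slope from any finite sample, even when $d=1$.

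A covering argument cannot prove \eqref{eq:intro1}, since the left side is discontinuous in $x$. We bound instead the \emph{volume of the tilts} that create a bad critical point. A geometric inequality controls this volume by the Monge--Amp\`ere measure of a sum of $m$ convex functions. That measure is dominated by a sum of measures, each depending on only $d$ samples. The other $m-d$ samples are then independent of the point at which they are tested. The outcome is a union bound (Theorem~\ref{thm:union}) under which the critical points behave like a fixed set of roughly $(\mu/\delta)^d$ points.

Sections~\ref{sec:prelim} and~\ref{sec:setting} fix notation and assumptions. Section~\ref{sec:union} proves the union bound, and Section~\ref{sec:dep} derives the main theorem and its consequences. Section~\ref{sec:lower} contains the lower bounds. Section~\ref{sec:indep} removes the dependence on dimension for generalized linear models.

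\subsection*{Related literature.}
Uniform laws for subdifferentials are known after enlargement \cite{SX}, for convex compositions satisfying a VC condition \cite{Ruan}, and under other structural hypotheses \cite{TR2}. Consistency of directionally stationary points is studied in \cite{QCLP} for a structured difference-of-convex model under a separation condition. We place no such restrictions on how the loss depends on the data. Our conclusions are of first order. They do not exclude empirical local minimizers near population saddle points, which do occur \cite{WDJ}.

The closest work is \cite{ADS2}, which introduced random tilts as a way to obtain small population subgradients. For convex problems its rate has no logarithm, and so is better than ours at the minimizer it constructs. It also proves a minimax lower bound of order $\sqrt{\log(d)/m}$. Our contribution is to treat nonconvex and irregular losses, all critical points, and entire subdifferentials. Linear perturbations are also classical in the study of generic optimality conditions \cite{SR} and in differential privacy \cite{CMS}.

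Our proofs borrow from several areas. Lemma~\ref{lem:diff} adapts the cap covering method of Ewald, Larman, and Rogers \cite{ELR}, which was applied in \cite{PZ,FPR} to bound the size of the subdifferential graph of a difference of convex functions. We need a version that is localized to an arbitrary Borel set and has an explicit constant. Lemma~\ref{lem:compress} is a form of the positivity of mixed Monge--Amp\`ere measures; see \cite{CLM}. Conditioning on $d$ samples is the idea behind sample compression \cite{LW} and the scenario approach \cite{CC}. The examples in Section~\ref{sec:lower} place independent signs on disjoint bumps, in the spirit of \cite{Feldman,TR1}.

\section{Preliminaries.}\label{sec:prelim}
We write $\|\cdot\|$ for the Euclidean norm, $\B$ for the closed unit ball, and $\vol$ for Lebesgue measure. The function $\iota_Q$ is zero on a set $Q$ and $+\infty$ elsewhere, and $k^*$ is the Fenchel conjugate of $k$. The symbol $\lesssim$ hides numerical constants. Several sets below are projections of measurable sets along a Euclidean factor. We complete all measures, so that such sets are measurable.

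\subsection{Slopes and subdifferentials.}
The \emph{slope} of a closed function $\varphi$ at $x\in\dom\varphi$ is
\[
|\nabla\varphi|(x)=\limsup_{y\to x}\frac{\max\{\varphi(x)-\varphi(y),0\}}{\|x-y\|}.
\]
We call $x$ \emph{directionally stationary} if the slope vanishes there, as it does at any local minimizer. The limiting subdifferential $\partial\varphi$ satisfies
\begin{equation}\label{eq:slope}
\dist(0,\partial\varphi(x))\le|\nabla\varphi|(x),
\end{equation}
with equality for weakly convex functions; see \cite{RW,DIL}. Recall that $\varphi$ is \emph{$\rho$-weakly convex} if $\varphi+\frac\rho2\|\cdot\|^2$ is convex.

For a locally Lipschitz function $f$, the Clarke subdifferential $\partial_Cf(x)$ is the compact convex set with support function
\[
f^\circ(x;u)=\limsup_{y\to x,\ s\downarrow0}\frac{f(y+su)-f(y)}{s}.
\]
If $g$ and $h$ are convex, then $\partial_C(g-h)\subset\partial g-\partial h$ \cite{Clarke}. The expectation $\EE\,\partial_Cf(x,z)$ is the compact convex set with support function $\EE f^\circ(x,z;\cdot)$. The Hausdorff distance between compact convex sets is the largest difference of their support functions on the unit sphere.

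\subsection{Monge--Amp\`ere measures.}
For a convex function $k\colon\R^d\to\R$ and a Borel set $E$, define
\[
\partial k(E)=\bigcup_{x\in E}\partial k(x)\qquad\text{and}\qquad \MA_k(E)=\vol(\partial k(E)).
\]
We use three classical facts \cite[Sections 1.1--1.2]{Gut}. The set function $\MA_k$ is a Radon measure. If $k$ is $C^2$, this measure has density $\det\nabla^2k$. If convex functions $k_n$ converge to $k$ locally uniformly, then $\int\phi\,d\MA_{k_n}\to\int\phi\,d\MA_k$ for every continuous $\phi$ of compact support. The last fact also shows that $\MA_k$ is a measurable kernel when $k$ is a random convex function. Directly from the definition, an $N$-Lipschitz function satisfies $\MA_k(\R^d)\le\vol(N\B)$.

\section{Problem setting.}\label{sec:setting}
Fix a probability space $(\Omega,\mathcal F,P)$ and an open convex set $U\subset\R^d$. We study \eqref{eq:pop} and \eqref{eq:emp} under the following assumptions.
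\begin{enumerate}
\item[(A1)] (\textbf{Regularizer}) The function $r$ is proper, closed, and convex, with $\dom r\subset U$.
\item[(A2)] (\textbf{Convex Decomposition}) On $U$ we have $f(\cdot,z)=g(\cdot,z)-h(\cdot,z)$, where $g(\cdot,z)$ and $h(\cdot,z)$ are convex and $M(z)$-Lipschitz. The functions $g(x,\cdot)$ and $h(x,\cdot)$ are integrable, and $\EE M(z)\le\mu$.
\item[(A3)] (\textbf{Lipschitz Loss}) The loss $f(\cdot,z)$ is $L(z)$-Lipschitz on $U$, with $\EE L(z)^2\le\sigma^2$.
\end{enumerate}
Enlarging the constants if necessary, we take $0<\sigma\le\mu$. We extend $g(\cdot,z)$ to $\R^d$ by the formula $\inf_{y\in U}\{g(y,z)+M(z)\|\cdot-y\|\}$, and likewise $h(\cdot,z)$. This preserves convexity, measurability, and the Lipschitz constant. The symbols $g,h$ and $g_S,h_S$ denote population and sample averages. For a function $q$ on $\Omega$, we write $Pq=\EE q(z)$ and $P_Sq=\frac1m\sum_iq(z_i)$.

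\begin{example}[Weakly convex losses]\label{ex:weak}
Suppose (A3) holds, $U\subset R\B$, and $f(\cdot,z)$ is $\rho(z)$-weakly convex on $U$ with $\rho$ integrable. Then (A2) holds with $h(x,z)=\frac{\rho(z)}2\|x\|^2$ and $M=L+\rho R$. In this case $\partial f(x)=\EE\,\partial_Cf(x,z)$, and similarly for $f_S$ \cite[Theorem 2.7.2]{Clarke}.
\end{example}

\begin{example}[Neural networks]
Differences of finite convex functions include all $C^2$ functions and are closed under sums, products, maxima, and composition \cite{Hartman}. Suppose $f$ is built by these operations as a function of $(x,z)$ on a Euclidean space, and that $U$ and the data are bounded. Since convex functions are Lipschitz on bounded sets, (A2) and (A3) hold. This covers ReLU networks of any depth with the square, absolute, hinge, or logistic loss.
\end{example}

\subsection{Critical points and the deviation measure.}
Given a tilt $v\in\R^d$, define
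\begin{align*}
\crit_S(v)&=\{x:\ v\in\partial g_S(x)-\partial h_S(x)+\partial r(x)\},\\
\crit(v)&=\{x:\ v\in\partial g(x)-\partial h(x)+\partial r(x)\}.
\end{align*}
This is the weakest of the usual notions of criticality. The set $\crit_S(v)$ contains every $x$ with $v\in\frac1m\sum_i\partial_Cf(x,z_i)+\partial r(x)$, and hence every Clarke critical point of $\varphi_S-\la v,\cdot\ra$. It also contains every directionally stationary point $x$ of this function. Indeed, for $b\in\partial h_S(x)$, the convex function $g_S+r-\la b+v,\cdot\ra$ then has zero slope at $x$, and so is minimized there.

For $x\in U$, let $\cQ_x$ consist of the functions
\[
z\mapsto\frac{f(y,z)-f(x,z)}{\|y-x\|}\quad(y\in U\setminus\{x\})
\qquad\text{and}\qquad
z\mapsto f^\circ(x,z;u)\quad(\|u\|=1).
\]
Each is bounded in absolute value by $L$. We measure the statistical error at $x$ by
\[
\Delta_S(x)=\sup_{q\in\cQ_x}|P_Sq-Pq|.
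\]
The supremum may be taken over countably many $y$ and $u$, so $\Delta_S(x)$ is jointly measurable in $(x,S)$. The inequality $\Delta_S(x)\le\eps$ says exactly that the Hausdorff distance in \eqref{eq:intro1} is at most $\eps$ and that \eqref{eq:intro2} holds on $U$. In particular, for $x\in\dom r$ we have
\begin{equation}\label{eq:transfer}
|\nabla\varphi|(x)\le\big|\nabla(\varphi_S-\la v,\cdot\ra)\big|(x)+\Delta_S(x)+\|v\|.
\end{equation}

\section{A Union Bound over Critical Points.}\label{sec:union}
In this section, we show that an event which is unlikely at each fixed point is, for most tilts, unlikely to occur at any critical point. The argument has two deterministic ingredients. Lemma~\ref{lem:diff} passes from a difference of convex functions to their sum, and Lemma~\ref{lem:compress} passes from $m$ summands to $d$.

\begin{lem}[Differences of subdifferentials]\label{lem:diff}
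For any convex functions $g,h\colon\R^d\to\R$ and any Borel set $E$, the set $D(E)=\bigcup_{x\in E}(\partial g(x)-\partial h(x))$ satisfies
\[
\vol(D(E))\le20^d\,\MA_{g+h}(E).
\]
\end{lem}
\begin{proof}
It suffices to treat nonempty compact $E$. Open sets then follow by exhaustion, and Borel sets by outer regularity of $\MA_{g+h}$. Adding $\frac\eta2\|\cdot\|^2$ to both functions leaves $D(E)$ unchanged and moves the compact set $\partial(g+h)(E)$ by $O(\eta)$. Letting $\eta\downarrow0$, we may therefore assume that $k=g+h$ is strongly convex. Then $k^*$ is finite and has a Lipschitz gradient. It also grows superlinearly, because $k$ is finite.

Fix $t>0$. For $p\in\R^d$, define
\[
\kappa_p(q)=k^*(p+q)-k^*(p)-\la\nabla k^*(p),q\ra,\qquad
C(p)=\{q:\ \kappa_p(q)+\kappa_p(-q)\le t\}.
\]
The function $\kappa_p$ is convex and nonnegative, and it vanishes at zero. Thus
\begin{equation}\label{eq:scale}
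\kappa_p(q)+\kappa_p(-q)\le\lambda t\qquad\text{for all }\lambda\in[0,1]\text{ and }q\in\lambda C(p).
\end{equation}
The set $C(p)$ is compact, convex, and symmetric, and it contains a ball whose radius does not depend on $p$. These sets play the role of Macbeath regions. We first show that nearby ones are comparable.

\begin{claim}\label{cl:1}
If $s\in\frac14C(p)$, then $\frac12C(p)\subset C(p+s)\subset2C(p)$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:1}]
Write $\kappa=\kappa_p$. A vector $q$ lies in $C(p+s)$ exactly when $\kappa(s+q)+\kappa(s-q)\le t+2\kappa(s)$. For $q\in\frac12C(p)$, convexity and \eqref{eq:scale} give
\[
\kappa(s+q)+\kappa(s-q)\le\kappa(2s)+\tfrac12\big(\kappa(2q)+\kappa(-2q)\big)\le t,
\]
which is the first inclusion. Now let $q\in C(p+s)$. Since $\pm q/2$ is the midpoint of $s\pm q$ and $-s$, we obtain
\[
\kappa(q/2)+\kappa(-q/2)\le\tfrac12\big(t+2\kappa(s)\big)+\kappa(-s)\le t.\qedhere
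\]
\end{proof}

Next we show that when sums of subgradients are close, so are their differences.

\begin{claim}\label{cl:2}
Let $a\in\partial g(x)$, $b\in\partial h(x)$, $a'\in\partial g(x')$, and $b'\in\partial h(x')$, and set $p=a+b$. If $a'+b'\in p+C(p)$, then $a'-b'\in a-b+4C(p)$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:2}]
We always have $k^*(w+w')\le g^*(w)+h^*(w')$, with equality when $w$ and $w'$ are subgradients of $g$ and $h$ at a common point. Consequently
\[
k^*(a'+b)+k^*(a+b')\le k^*(a+b)+k^*(a'+b').
\]
Set $\alpha=a'-a$, $\beta=b'-b$, $s=\alpha+\beta$, and $\kappa=\kappa_p$. The last inequality reads $\kappa(\alpha)+\kappa(\beta)\le\kappa(s)$. The vector $q=(\alpha-\beta)/4$ is the midpoint of $\alpha$ and $-s/2$, while $-q$ is the midpoint of $\beta$ and $-s/2$. Since $s\in C(p)$, we conclude
\[
\kappa(q)+\kappa(-q)\le\tfrac12\kappa(s)+\kappa(-s/2)\le\tfrac12\big(\kappa(s)+\kappa(-s)\big)\le t.\qedhere
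\]
\end{proof}

Choose a maximal family of points $p_j\in\partial k(E)$ for which the sets $p_j+\frac15C(p_j)$ are disjoint. The family is finite because $\partial k(E)$ is bounded. Write $p_j=a_j+b_j$ with $a_j\in\partial g(x_j)$, $b_j\in\partial h(x_j)$, and $x_j\in E$. For any $p\in\partial k(E)$, the set $p+\frac15C(p)$ meets some $p_j+\frac15C(p_j)$, say at $c$. Claim~\ref{cl:1} gives $C(p)\subset2C(c)\subset4C(p_j)$, and therefore
\[
p-p_j=(p-c)+(c-p_j)\in\tfrac45C(p_j)+\tfrac15C(p_j)=C(p_j).
\]
By Claim~\ref{cl:2}, the sets $a_j-b_j+4C(p_j)$ cover $D(E)$. Hence
\[
\vol(D(E))\le20^d\vol\Big(\bigcup_j\big(p_j+\tfrac15C(p_j)\big)\Big).
\]
Since $\nabla k^*(p_j)=x_j$, we have $\kappa_{p_j}(p-p_j)=k(x_j)+k^*(p)-\la p,x_j\ra$. The union thus lies in
\[
\Big\{p:\ \min_{x\in E}\big(k(x)+k^*(p)-\la p,x\ra\big)\le t\Big\}.
\]
These compact sets decrease to $\partial k(E)$ as $t\downarrow0$, which completes the proof.
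\end{proof}

\begin{lem}[Reduction to $d$ summands]\label{lem:compress}
Let $k_1,\ldots,k_m\colon\R^d\to\R$ be convex, with $m\ge d$, and set $k_I=\sum_{i\in I}k_i$. Then
\[
\MA_{k_1+\cdots+k_m}\le\sum_{|I|=d}\MA_{k_I}.
\]
\end{lem}
\begin{proof}
Suppose first that the functions are smooth. At a given point, write $\nabla^2k_i=\sum_{j=1}^dw_{ij}w_{ij}^T$. By the Cauchy--Binet formula, $\det(\sum_i\nabla^2k_i)$ is the sum of the squared determinants of all $d$-element subfamilies of $(w_{ij})$. A subfamily involves at most $d$ indices $i$. Its term therefore appears in the corresponding expansion of $\det\nabla^2k_I$ for some $I$. All terms are nonnegative, so the inequality holds for the densities. The general case follows by mollifying each $k_i$ and passing to the weak limit.
\end{proof}

We can now prove the main result of this section. Conditioning on $z_I=(z_i)_{i\in I}$ will always mean fixing these samples at arbitrary values.

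\begin{thm}[Union bound over critical points]\label{thm:union}
Assume (A1) and (A2), and let $m\ge d$ and $N\ge\mu$. Let $\cB_S\subset U$ be the sections of a measurable subset of $U\times\Omega^m$. Suppose that
\[
\PP(x\in\cB_S\mid z_I)\le p\qquad\text{for all }x\in U\text{ and }|I|=d.
\]
Let $V_S$ be the set of $v\in N\B$ for which $\crit_S(v)\cup\crit(v)$ meets $\cB_S$, and let $\cE$ be the event $\max_iM(z_i)\le N$. Then $\PP(\cE)\ge1-m\mu/N$ and
\[
\EE\big[\one_\cE\vol(V_S)\big]\le400^d\,p\,\vol(N\B).
\]
\end{thm}
\begin{proof}
The bound on $\PP(\cE)$ follows from Markov's inequality. On $\cE$, the functions $g_S,h_S,g,h$ are all $N$-Lipschitz. Any subgradient $w\in\partial r(x)$ that certifies criticality for a tilt in $N\B$ therefore has norm at most $3N$. If $r$ has no such subgradients, there is nothing to prove. Otherwise, the function
\[
\tilde r(x)=\sup_{\|w\|\le3N}\{\la w,x\ra-r^*(w)\}
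\]
is finite, convex, and $3N$-Lipschitz, and it satisfies $\partial r(x)\cap3N\B\subset\partial\tilde r(x)$. Define
\[
k_i=\frac1m\Big(\one\{M(z_i)\le N\}\big(g(\cdot,z_i)+h(\cdot,z_i)\big)+\tilde r\Big).
\]
Each $k_i$ is convex and $(5N/m)$-Lipschitz, and on $\cE$ their sum is $g_S+\tilde r+h_S$. Apply Lemma~\ref{lem:diff} to the pairs $(g_S+\tilde r,h_S)$ and $(g+\tilde r,h)$, and then apply Lemma~\ref{lem:compress}. We obtain
\[
\one_\cE\vol(V_S)\le20^d\Big(\sum_{|I|=d}\MA_{k_I}(\cB_S)+\MA_{g+h+\tilde r}(\cB_S)\Big).
\]
The measure $\MA_{k_I}$ depends only on $z_I$. Tonelli's theorem thus gives
\[
\EE\big[\MA_{k_I}(\cB_S)\mid z_I\big]=\int_U\PP(x\in\cB_S\mid z_I)\,d\MA_{k_I}(x)\le p\Big(\frac{5d}m\Big)^d\vol(N\B).
\]
In the same way, $\EE\MA_{g+h+\tilde r}(\cB_S)\le5^dp\vol(N\B)$. The result follows from $\binom md\le(em/d)^d$ and $(100e)^d+100^d\le400^d$.
\end{proof}

The theorem asks for no continuity in $x$, so it applies to quantities unrelated to the loss.

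\begin{example}[Arbitrary test statistics]
Let $\psi\colon U\times\Omega\to[0,1]$ be measurable, for instance a classification error, and let $v$ be uniform on $\delta\B$ and independent of $S$, with $\delta\le\mu$. Take $N=2m\mu/\gamma$ and $t=d\log(400N/\delta)+\log(4/\gamma)$. Hoeffding's inequality and Theorem~\ref{thm:union} show that with probability $1-\gamma$,
\[
\sup_{x\in\crit_S(v)}\big|(P_S-P)\psi(x,\cdot)\big|\le\frac dm+\sqrt{\frac t{2m}}.
\]
This holds even if the class $\{\psi(x,\cdot)\}_{x\in U}$ has infinite VC dimension.
\end{example}

\section{Dimension Dependent Rates.}\label{sec:dep}
We now prove \eqref{eq:intro1} and \eqref{eq:intro2}, assuming (A1)--(A3) throughout the section. In view of Theorem~\ref{thm:union}, it remains to bound the deviation at a single point. The class $\cQ_x$ involves infinitely many scales $\|y-x\|$. We handle them by bracketing, using the monotonicity of difference quotients of convex functions.

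\begin{lem}[Concentration at a fixed point]\label{lem:point}
Let $m\ge d$ and $t\ge d$. Set $T=\sigma\sqrt{m/t}$ and $\chi=\one\{L\le T\}$, and define $\widetilde\Delta_S(x)=\sup_{q\in\cQ_x}|(P_S-P)(q\chi)|$. Then for all $x\in U$ and $|I|=d$,
\[
\PP\Big(\widetilde\Delta_S(x)>6\sigma\sqrt{t/m}\ \Big|\ z_I\Big)\le\Big(\frac{30\mu\sqrt m}\sigma\Big)^{2d}e^{-t}.
\]
\end{lem}
\begin{proof}
Set $\eta=\sigma/(5\mu\sqrt m)$ and take an $\eta$-net of the unit sphere with at most $(3/\eta)^d$ points. Fix $u$ in the net and define
\[
G_s(z)=\frac{g(x+su,z)-g(x,z)}s,\qquad H_s(z)=\frac{h(x+su,z)-h(x,z)}s.
\]
These functions are continuous and nondecreasing in $s$, and are bounded in absolute value by $M$. Extend them to $s\in[0,\infty]$ by taking limits. The map $s\mapsto P(G_s+H_s)$ is then continuous and nondecreasing, with values in $[-2\mu,2\mu]$. We can therefore split $[0,\infty]$ into at most $5/\eta$ intervals $[s,s']$, on each of which it grows by at most $\mu\eta$.

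Let $u'$ be a unit vector within $\eta$ of $u$. If $y=x+\lambda u'\in U\setminus\{x\}$ with $\lambda\in[s,s']$, then the difference quotient of $f$ associated with $y$ lies in the bracket
\[
\big[\,G_s-H_{s'}-2\eta M,\ \ G_{s'}-H_s+2\eta M\,\big].
\]
Similarly, $f^\circ(x,\cdot\,;u')$ lies between $f^\circ(x,\cdot\,;u)-\eta L$ and $f^\circ(x,\cdot\,;u)+\eta L$. Each bracket has expected width at most $5\mu\eta=\sigma/\sqrt m$. Clip all endpoints to $[-L,L]$ and multiply them by $\chi$. This gives at most $2(3/\eta)^{d+1}$ brackets, of no greater width, that cover $\{q\chi:q\in\cQ_x\}$. Every endpoint $e$ satisfies $|e|\le T$ and $Pe^2\le\sigma^2$.

Consider an upper endpoint $e$. The samples in $I$ contribute at most $2Td\le2\sigma\sqrt{mt}$ to $\sum_i(e(z_i)-Pe)$. For the others, Bernstein's inequality \cite{BLM} gives
\[
\PP\Big(\sum_{i\notin I}(e(z_i)-Pe)>3\sigma\sqrt{mt}\Big)\le\exp\Big(-\frac{9\sigma^2mt}{2m\sigma^2+4T\sigma\sqrt{mt}}\Big)\le\exp(-t).
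\]
Lower endpoints are handled symmetrically. Outside an event of conditional probability at most $4(3/\eta)^{d+1}\exp(-t)\le(6/\eta)^{2d}\exp(-t)$, we thus have $\widetilde\Delta_S(x)\le5\sigma\sqrt{t/m}+\sigma/\sqrt m$.
\end{proof}

\begin{thm}[Uniform convergence at critical points]\label{thm:main}
Fix $\gamma\in(0,1)$ and $\delta\in(0,\sigma]$, and set
\[
\eps_S=\Big(7\sigma+\frac{P_SL^2}{\sigma}\Big)\sqrt{\frac{3d}m\log\frac{120\,m\mu}{\gamma\delta}}.
\]
Call a tilt $v\in2\mu\B$ \emph{good} if
\[
\Delta_S(x)\le\eps_S\qquad\text{for every }x\in\crit_S(v)\cup\crit(v).
\]
Then the following hold.
\begin{enumerate}
\item With probability at least $1-\gamma$, the tilts in $2\mu\B$ that are not good form a set of volume less than $\vol(\delta\B)$.
\item Let $v\in2\mu\B$ be a random vector whose conditional density given $S$ is at most $1/\vol(\delta\B)$. Then $v$ is good with probability at least $1-\gamma$.
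\end{enumerate}
\end{thm}
The prefactor in $\eps_S$ has expectation at most $8\sigma$, and it never exceeds $8\sigma$ if $L\le\sigma$. Note also that the tilt in the second part may depend on the sample.

\begin{proof}
Set $\Lambda=m\mu/(\gamma\delta)$, $t=3d\log(120\Lambda)$, and $N=2m\mu/\gamma$. We always have
\begin{equation}\label{eq:trivial}
\Delta_S(x)\le\sigma+\sqrt{P_SL^2}.
\end{equation}
If $m<d$, the right side is at most $\eps_S$, so assume $m\ge d$. In the notation of Lemma~\ref{lem:point}, let $\cB_S=\{x\in U:\widetilde\Delta_S(x)>6\sigma\sqrt{t/m}\}$. Since $L(1-\chi)\le L^2/T$, every $x\in U\setminus\cB_S$ satisfies
\[
\Delta_S(x)\le6\sigma\sqrt{t/m}+\frac{P_SL^2+\sigma^2}T=\eps_S.
\]
Thus every tilt in $2\mu\B$ that is not good lies in the set $V_S$ of Theorem~\ref{thm:union}. That theorem gives $\PP(\cE)\ge1-\gamma/2$. Combining it with Lemma~\ref{lem:point} and the inequality $m\mu^2/\sigma^2\le\gamma^2\Lambda^2$, we deduce
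\[
\frac{\EE[\one_\cE\vol(V_S)]}{\vol(\delta\B)}\le\left(\frac{400\cdot900\gamma^2\Lambda^2\cdot2\Lambda}{(120\Lambda)^3}\right)^d\le\frac\gamma2.
\]
The first assertion follows from Markov's inequality. The second follows because the left side is an upper bound on $\PP(\cE\text{ and }v\in V_S)$.
\end{proof}

We record three consequences. The first answers the question raised in the introduction.

\begin{cor}[Critical points generalize]\label{cor:gen}
Let $v$ be uniform on $\delta\B$ and independent of $S$. With probability at least $1-\gamma$, the following hold for all $x\in\dom r$.
\begin{enumerate}
\item If $x$ is directionally stationary for $\varphi_S-\la v,\cdot\ra$, then
\[
\dist(0,\partial\varphi(x))\le|\nabla\varphi|(x)\le\eps_S+\delta.
\]
\item If $x$ minimizes $\varphi_S-\la v,\cdot\ra$ on a neighborhood $W$ of $x$, then
\[
\varphi(y)\ge\varphi(x)-(\eps_S+\delta)\|y-x\|\qquad\text{for all }y\in W.
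\]
\item If $v\in\frac1m\sum_i\partial_Cf(x,z_i)+\partial r(x)$, then
\[
\dist\big(0,\EE\,\partial_Cf(x,z)+\partial r(x)\big)\le\eps_S+\delta.
\]
\end{enumerate}
Moreover, if $\dom r$ is bounded and $\delta=\sigma/\sqrt m$, then $\varphi_S-\la v,\cdot\ra$ has a minimizer, and any measurably chosen local minimizer $\hat x$ satisfies
\begin{equation}\label{eq:expect}
\EE\,|\nabla\varphi|(\hat x)\lesssim\sigma\sqrt{\frac dm\log\frac{2m\mu}\sigma}.
\end{equation}
\end{cor}
\begin{proof}
In all three cases $x\in\crit_S(v)$. The assertions then follow from Theorem~\ref{thm:main}, the definition of $\Delta_S$, \eqref{eq:slope}, and \eqref{eq:transfer}. If $\dom r$ is bounded, a minimizer exists by lower semicontinuity. To obtain \eqref{eq:expect}, take $\gamma=1/(2m)$ and use \eqref{eq:transfer}. By \eqref{eq:trivial} and the Cauchy--Schwarz inequality, the event that $v$ is not good contributes at most $2\sigma\sqrt\gamma$ to $\EE\Delta_S(\hat x)$.
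\end{proof}

For example, suppose the slope of $\varphi$ is at least $c>0$ outside a set $X^*$. As soon as $\eps_S+\delta<c$, every local minimizer of the tilted empirical risk lies in $X^*$ itself.

The second consequence concerns a fixed deterministic tilt.

\begin{cor}[Generic strong law]\label{cor:generic}
Let $S_m$ consist of the first $m$ terms of an i.i.d.\ sequence. For Lebesgue almost every $v\in\R^d$, the following hold almost surely:
\[
\limsup_{m\to\infty}\ \sqrt{\frac m{\log m}}\ \sup_{x\in\crit_{S_m}(v)\cup\crit(v)}\Delta_{S_m}(x)\le24\sigma\sqrt d,
\]
and whenever each $x_m$ is directionally stationary for $\varphi_{S_m}-\la v,\cdot\ra$, every cluster point $\bar x$ of $(x_m)$ satisfies $v\in\partial\varphi(\bar x)$.
\end{cor}
\begin{proof}
Take $v$ uniform on $\sigma\B$, and apply Theorem~\ref{thm:main} with $\delta=\sigma$ and $\gamma=m^{-2}$ for $m\ge2$. The Borel--Cantelli lemma, the strong law for $L^2$, and Fubini's theorem give the first assertion for almost every $v\in\sigma\B$. Replacing $r$ by $r-\la v_0,\cdot\ra$ for countably many $v_0$ covers $\R^d$.

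The first assertion and \eqref{eq:slope} imply $\dist(v,\partial\varphi(x_m))\to0$. Pass to a subsequence with $x_m\to\bar x$. The subgradients $w_m\in\partial r(x_m)$ that certify criticality satisfy $\|w_m\|\le\|v\|+2P_{S_m}M$, and so are almost surely bounded. Since $\partial r$ has a closed graph, $\bar x\in\dom r$. The subgradient inequality and lower semicontinuity then give $r(x_m)\to r(\bar x)$. Hence $\varphi(x_m)\to\varphi(\bar x)$, and the limiting subdifferential is closed under such convergence.
\end{proof}

Finally, we return to the Euclidean setting of \cite{DD}. Recall that $\prox_{\varphi/2\rho}(y)$ minimizes $\varphi+\rho\|\cdot-y\|^2$, and that the Moreau envelope has gradient $\nabla\varphi_{1/2\rho}(y)=2\rho(y-\prox_{\varphi/2\rho}(y))$. We recover their rate under a second moment assumption. In addition, the two subdifferentials can now be compared at the same point.

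\begin{cor}[Weakly convex losses]\label{cor:weak}
Suppose $U\subset R\B$ and each loss is $\rho$-weakly convex on $U$ with $\rho>0$. Take $\mu=\sigma+2\rho R$. With probability at least $1-\gamma$, every $y\in R\B$ lies within $\delta/(2\rho)$ of a point $y'$ such that $x'=\prox_{\varphi_S/2\rho}(y')$ satisfies
\[
\dist_H\big(\partial\varphi_S(x'),\partial\varphi(x')\big)\le\eps_S.
\]
On the same event,
\[
\sup_{y\in R\B}\big\|\nabla\varphi_{1/2\rho}(y)-\nabla(\varphi_S)_{1/2\rho}(y)\big\|\le2\eps_S+4\delta.
\]
\end{cor}
\begin{proof}
Apply the first part of Theorem~\ref{thm:main} with the regularizer $r+\rho\|\cdot\|^2$. The ball $2\rho y+\delta\B$ then contains a good tilt $2\rho y'$, and $x'$ is critical for this tilt. Example~\ref{ex:weak} gives the first estimate. It follows that the $\rho$-strongly convex function $\varphi+\rho\|\cdot-y'\|^2$ has a subgradient of norm at most $\eps_S$ at $x'$. Therefore $\|x'-\prox_{\varphi/2\rho}(y')\|\le\eps_S/\rho$. Both proximal maps are $2$-Lipschitz, so at $y$ they differ by at most $(\eps_S+2\delta)/\rho$.
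\end{proof}

\section{Lower Bounds.}\label{sec:lower}
In this section, we examine in turn the factor $\sqrt{d/m}$, the logarithm, and assumption (A2). A \emph{learning rule} is any measurable, possibly randomized, map from samples to $\dom r$. It has full knowledge of the loss and the regularizer.

\begin{thm}[Minimax lower bound]\label{thm:minimax}
For all $d,m\ge1$, there is a loss satisfying (A2) and (A3) on $\R^d$ with $L=M=2$ such that the following holds with $r=\iota_\B$. For every learning rule $\hat x$, there is a distribution $P$ under which
\[
\PP\Big(|\nabla\varphi|(\hat x)\ge\tfrac1{64}\min\big\{1,\sqrt{d/m}\big\}\Big)\ge\tfrac17.
\]
\end{thm}
\begin{proof}
Choose a maximal set of unit vectors $u_1,\ldots,u_J$ with pairwise inner products at most $\frac12$. The caps $\{u:\la u,u_j\ra\ge\frac12\}$ cover the sphere, and each has normalized measure at most $e^{-d/8}$ \cite[Lemma 2.2]{Ball}. Thus $J\ge e^{d/8}$, and in particular $J\ge2$. Since $\|u_i+u_j\|\le\sqrt3<\frac74$ for $i\ne j$, the closed cones $K_j=\{x:\la u_j,x\ra\ge\frac78\|x\|\}$ meet only at the origin.

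Set $\theta=\frac14\min\{1,\sqrt{d/m}\}$ and $\eps=\theta/16$. For $z\in\{\pm1\}^J$, define
\[
f(x,z)=\eps\|x\|-\sum_{j=1}^Jz_jb_j(x),\qquad b_j(x)=\max\big\{0,\la u_j,x\ra-\tfrac78\|x\|\big\}.
\]
Almost everywhere, at most one $b_j$ has a nonzero gradient, so the loss is $2$-Lipschitz. For any index set $A$, the function
\[
n_A(x)=\tfrac78\|x\|+\sum_{j\in A}b_j(x)=\max\Big\{\tfrac78\|x\|,\ \max_{j\in A}\la u_j,x\ra\Big\}
\]
is convex and $1$-Lipschitz. With $A_\pm=\{j:z_j=\pm1\}$, the identity $f(\cdot,z)=\eps\|\cdot\|+n_{A_-}-n_{A_+}$ verifies (A2).

Let $P_0$ be uniform on $\{\pm1\}^J$, and let $P_j$ be the product measure that differs from it only in giving $z_j$ the mean $\theta$. Under $P_j$, the population loss is $\eps\|x\|-\theta b_j(x)$. At the origin it decreases at rate $\eps$ in the direction $u_j$. Outside $K_j$ it decreases at rate $\eps$ toward the origin. Hence $|\nabla\varphi|(\hat x)<\eps$ forces the event $F_j=\{\hat x\in K_j\setminus\{0\}\}$.

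The events $F_j$ are disjoint. The likelihood ratio of $P_j^m$ with respect to $P_0^m$ has second moment $(1+\theta^2)^m\le e^{d/16}\le J^{1/2}$ under $P_0^m$. Two applications of the Cauchy--Schwarz inequality give
\[
\sum_jP_j^m(F_j)\le J^{1/4}\sum_jP_0^m(F_j)^{1/2}\le J^{3/4}.
\]
Therefore $P_j^m(F_j)\le J^{-1/4}\le2^{-1/4}<\frac67$ for some $j$.
\end{proof}

After rescaling the loss, Theorem~\ref{thm:minimax} shows that \eqref{eq:expect} is minimax optimal for $m\ge d$, up to the logarithm. We do not know whether some other rule avoids that factor. The next result shows that a guarantee for all local minimizers cannot.

\begin{thm}[The logarithm is necessary]\label{thm:log}
There is a numerical constant $c>0$ with the following property. For all $d\ge2$, $m\ge1$, $\beta\ge1$, and $0<\delta\le c/m$, there is a problem satisfying (A1)--(A3) with $L=2$ and $M=15\beta$ such that, with probability at least $\frac12$, for every $v\in\delta\B$ the function $\varphi_S-\la v,\cdot\ra$ has a local minimizer $x$ with
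\[
|\nabla\varphi|(x)\ge c\,\min\Big\{1,\sqrt{\frac dm\log\frac\beta\delta}\Big\}.
\]
\end{thm}
\begin{proof}
We use the reverse Chernoff bound \cite{MS}: there is $c_0\in(0,1)$ such that the average $\bar z$ of $m$ independent uniform signs satisfies $\PP(\bar z\ge a)\ge c_0e^{-ma^2/c_0}$ for $a\in[0,1]$. Set
\[
\eps=\frac{\sqrt{c_0}}8\min\Big\{1,\sqrt{\frac dm\log\frac\beta\delta}\Big\},\qquad\theta=\frac{\sqrt\delta}\beta.
\]
Fix $c<\min\{c_0^8,c_0/1024\}$. Then $\sqrt\delta<\eps/4$, and in particular $\beta\theta\le\frac14$.

Write points as $(y,s)\in\R^{d-1}\times\R$, let $U$ be the interior of $3\B$, and let $r=\iota_{2\B}$. Choose a maximal set $y_1,\ldots,y_J$ in the unit ball of $\R^{d-1}$ with pairwise distances greater than $2\theta$. Comparing volumes gives $J\ge(2\theta)^{1-d}\ge(\beta/\delta)^{d/8}$. For $z$ uniform on $\{\pm1\}^J$, define
\[
a_j=\beta\theta^2-\beta\|y-y_j\|^2-s,\qquad b_j=\max\{0,\min\{s,a_j\}\},\qquad f(\cdot,z)=\eps s-\sum_jz_jb_j.
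\]
The supports $C_j=\{s\ge0,\ a_j\ge0\}$ are disjoint compact subsets of the interior of $2\B$. On $C_j$ we have $\|\nabla a_j\|\le\frac32$, so the loss is $2$-Lipschitz. For a nonempty index set $A$, put $a_A=\max_{j\in A}a_j$. Then
\[
\sum_{j\in A}b_j=\max\{s+a_A,\,s,\,a_A\}-\max\{s,\,a_A\}.
\]
Adding $\beta\|y\|^2$ to either maximum makes it convex and $7\beta$-Lipschitz on $U$. Splitting the indices by sign verifies (A2) with $M=15\beta$.

The population loss is $\eps s$, which has slope $\eps$ throughout the sets $C_j$. The sample averages $\bar z_j$ of the coordinates are independent. Each is at least $2\eps$ with probability at least $c_0(\beta/\delta)^{-d/16}\ge1/J$. With probability at least $1-1/e$, therefore, some $j$ has $\bar z_j\ge2\eps$. For this $j$, we have $f_S\le-\eps\beta\theta^2/2$ at the point $w=(y_j,\beta\theta^2/2)$, whereas $f_S\ge0$ on the boundary of $C_j$. Every point of $C_j$ lies within $2\theta$ of $w$, and $2\theta\delta<\eps\beta\theta^2/2$. Thus for every $v\in\delta\B$, the minimum of $f_S-\la v,\cdot\ra$ over $C_j$ is attained in the interior.
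\end{proof}

For fixed $\gamma$ and $\delta\le c/m$, this matches Corollary~\ref{cor:gen} up to a numerical constant whenever that bound is nontrivial. Taking $\delta$ exponentially small in $m$ shows that the tilt cannot be dropped, as is already known from \cite{TR1}. We finish by showing that (A2) cannot be dropped either.

\begin{thm}[Lipschitz continuity alone is insufficient]\label{thm:lip}
There is a $2$-Lipschitz loss on $\R$ such that the following holds with $r=\iota_{[0,1]}$. For every $m$ and every learning rule $\hat x$, there is a distribution under which $\PP\big(|\nabla\varphi|(\hat x)\ge\frac16\big)\ge\frac12$.
\end{thm}
\begin{proof}
For $j\ge1$, let $I_j=[2^{-j-1},2^{-j}]$ and $b_j(x)=\dist(x,\R\setminus I_j)$. For a sequence of signs $z$, set $f(x,z)=x/6-\sum_jz_jb_j(x)$. Given an infinite index set $A$, let $z_j=1$ for $j\in A$, and let the other coordinates be independent uniform signs. The population loss is then $x/6-\sum_{j\in A}b_j(x)$. It equals $-x/6$ at the midpoint of each $I_j$ with $j\in A$, so the slope at zero is at least $\frac16$. At every other point of $[0,1]\setminus\bigcup_{j\in A}I_j$, the slope equals $\frac16$.

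Now place each index in $A$ independently with probability $2^{-m-2}$, so that $A$ is almost surely infinite. By Bayes' rule, the conditional probability that $j\in A$ given the sample is at most $2^m\cdot2^{-m-2}=\frac14$. The output $\hat x$ lies in at most two of the intervals. It therefore misses $\bigcup_{j\in A}I_j$ with probability at least $\frac12$, and the same must hold for some fixed infinite $A$.
\end{proof}

\section{Dimension Independent Rates.}\label{sec:indep}
Theorem~\ref{thm:minimax} rules out dimension-independent rates in general. They do hold for generalized linear models, which we define by the following assumptions.
\begin{enumerate}
\item[(B1)] (\textbf{Features}) The loss is $f(x,z)=\ell(A(z)x,z)$, where $A(z)\in\R^{K\times d}$ is measurable and $\EE\|A(z)\|_F^2\le\sigma^2$. The regularizer is $r=\iota_{R\B}$.
\item[(B2)] (\textbf{Outer Function}) The function $\ell(\cdot,z)$ is $1$-Lipschitz on $\R^K$. It is a difference of two $\beta$-Lipschitz convex functions that are integrable in $z$, where $\beta\ge1$.
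\end{enumerate}
Then (A1)--(A3) hold with $\mu=\beta\sigma$. Two-layer ReLU networks with $K$ hidden units, fixed output weights, and a Lipschitz convex loss have this form after rescaling.

We first reduce the dimension, and then tilt. Draw $n=\lceil\sqrt{m/K}\rceil$ additional samples $z_1',\ldots,z_n'$, and let $W$ be the span of the rows of the matrices $A(z_i')$. Draw $v$ uniformly from the ball of radius $\sigma/\sqrt m$ in $W$.

\begin{thm}[Generalized linear models]\label{thm:glm}
Assume (B1) and (B2), and let $m\ge K$. Any measurably chosen local minimizer $\hat x$ of the restriction of $\varphi_S-\la v,\cdot\ra$ to $W$ satisfies
\[
\EE\,|\nabla\varphi|(\hat x)\lesssim\sigma\Big(\frac Km\Big)^{1/4}\sqrt{\log(2m\beta)},
\]
where the slope is taken in the whole space $\R^d$.
\end{thm}
\begin{proof}
Set $\eta=\sup\{\EE_z\|A(z)u\|:\ u\in W^\perp\cap\B\}$. Since $A(z_i')u=0$ for $u\in W^\perp$, we have
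\[
\eta\le\sup_{u\in\B}\Big(\EE_z\|A(z)u\|-\frac1n\sum_{i=1}^n\|A(z_i')u\|\Big).
\]
Maurer's contraction inequality \cite{Maurer} states that $\EE\sup_u\sum_i\xi_i\phi_i(A_iu)\le\sqrt2\,\EE\sup_u\sum_i\la\zeta_i,A_iu\ra$ for $1$-Lipschitz functions $\phi_i$, where the $\xi_i$ are independent uniform signs and the $\zeta_i$ are independent uniform sign vectors. Combining it with symmetrization, we obtain
\[
\EE\,\eta\le\frac{2\sqrt2}n\,\EE\Big\|\sum_{i=1}^nA(z_i')^T\zeta_i\Big\|\le\frac{2\sqrt2\,\sigma}{\sqrt n}.
\]
Let $y\in R\B$, and let $y'$ be its projection onto $W$. Then $y'\in R\B$ and $\|y'-\hat x\|\le\|y-\hat x\|$. Moreover,
\[
|f(y)-f(y')|\le\eta\|y-y'\|\le\eta\|y-\hat x\|.
\]
It follows that $|\nabla\varphi|(\hat x)\le|\nabla(\varphi|_W)|(\hat x)+\eta$. Conditionally on $W$, the first term is controlled by \eqref{eq:expect} in dimension $\dim W\le Kn\le2\sqrt{Km}$. Adding the two bounds completes the proof.
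\end{proof}

\end{document}
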